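\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Degeneration of metrics with bounded potential]{Degeneration of Riemannian metrics under a Bakry-\'Emery Ricci lower bound with bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
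We study noncollapsed limits of $n$ dimensional manifolds with $\Ric+\Hess f$ bounded from below, assuming only that $f$ has bounded local oscillation. There is no smallness assumption, modulus of continuity or gradient bound.

We prove that every tangent cone is a metric cone and a noncollapsed $\RCD(0,n)$ space, that the singular set has codimension at least two, that the Riemannian volumes converge to the Hausdorff measure, and that an open dense subset of the limit is a manifold.

The hypothesis on $f$ is optimal: the cone theorem fails if $f$ may grow at any prescribed unbounded rate. Unlike in all the subcritical situations, the volume density need not exist, and one point can have both Euclidean and singular tangent cones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The structure theory of Cheeger and Colding \cite{Co,ChCo1,ChCo2} rests on the monotonicity of the Bishop-Gromov volume ratio. Much work has gone into extending it to manifolds whose Bakry-\'Emery Ricci curvature $\Ric_f=\Ric+\Hess f$ is bounded from below. Something must be assumed on the potential $f$, because every metric satisfies $\Ric_f\ge0$ near a given point for a suitable $f$. In comparison geometry the standard assumption is that $f$ is bounded. Under this assumption one has the splitting theorem of Lichnerowicz, the comparison theorems of Wei and Wylie \cite{WW} and Yang \cite{Y}, the function theory of Munteanu and Wang \cite{MW}, and the almost splitting theorem of Jaramillo \cite{J}.

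The structure theorems for limit spaces have required more. F. Wang and X.H. Zhu \cite{WZ} assumed that $|\nabla f|$ is bounded. Q.S. Zhang and M. Zhu \cite{ZZ} allowed $|\nabla f|\le K d(\cdot,O)^{-\alpha}$ with $\alpha<1$, or more generally a H\"older continuous $f$ with a Morrey bound on its gradient. These conditions are subcritical. After a blow-up the terms containing $f$ become small and the volume ratio becomes almost monotone. The Kato conditions on the Ricci curvature in \cite{CMT} also involve a small quantity. A bound on $f$ alone is invariant under scaling and may be large, so nothing is gained from it by blowing up.

In this paper we establish the structure theory in this critical case. Let $(M_i,g_i,p_i)$ be complete connected manifolds without boundary of dimension $n\ge2$, and let $f_i\in C^\infty(M_i)$. Our assumptions are
\begin{equation}\label{main}
\Ric_{g_i}+\Hess f_i\ge-\lambda g_i,\qquad \sup_{d(x,y)\le1}|f_i(x)-f_i(y)|\le A,\qquad \vol B(p_i,1)\ge\rho,
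\end{equation}
where $\lambda,A,\rho$ are arbitrary positive constants. Here $\vol$ is the unweighted Riemannian volume. Let $(Y,d,p)$ be a pointed Gromov-Hausdorff limit of the $M_i$.

\begin{theorem}[Tangent cones are metric cones]\label{thA}
Under \eqref{main}, every tangent cone $(Z,o)$ at every point of $Y$ is a metric cone with vertex $o$, and $(Z,\HH^n)$ is an $\RCD(0,n)$ space. The same holds for the tangent cones at infinity of a complete manifold with $\Ric_f\ge0$, bounded $f$ and Euclidean volume growth.
\end{theorem}

Thus a curvature condition with no dimension parameter improves, on every tangent cone, to nonnegative Ricci curvature in the sharp dimension $n$.

Let $S(Y)$ be the set of points at which \emph{some} tangent cone is not $\R^n$. Let $S^k(Y)$ be the set of points at which no tangent cone splits off $\R^{k+1}$.

\begin{theorem}[Structure of the limit]\label{thB}
Under \eqref{main}, the following hold.

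(a) $\dim S(Y)\le n-2$ and $\dim S^k(Y)\le k$, where $\dim$ is the Hausdorff dimension.

(b) $Y$ is $n$-rectifiable, and $\vol B(y_i,r)\to\HH^n(B(y,r))$ whenever $y_i\to y$ and $r>0$.

(c) An open dense subset of $Y$ is a topological $n$-manifold.
\end{theorem}

The next result shows that the bound on $f$ is optimal, and that the limits can behave differently from those in \cite{ChCo2,WZ,ZZ}.

\begin{theorem}[Sharpness]\label{thC}
Let $n\ge3$. Each of the following occurs for a sequence $(\R^n,g_i,f_i,O)$ with $\Ric_{f_i}\ge0$, whose metrics are uniformly bi-Lipschitz to the Euclidean one and converge to a limit $(Y,O)$.

(a) Given $K>0$ and a nonincreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=\infty$, one has
\[
|f_i|\le C+\omega(d(\cdot,O)),\qquad |\nabla f_i|\le K/d(\cdot,O),
\]
and some tangent cone of $Y$ at $O$ is not a metric cone with vertex at its base point.

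(b) The $f_i$ are uniformly bounded, and the tangent cones of $Y$ at $O$ include the cones over the round spheres of all radii in $[e^{-1},1]$. Moreover, each $g_i$ is not flat but has $\R^n$ as its tangent cone at infinity.
\end{theorem}

Part (a) also shows that the restriction $\alpha<1$ in the cone theorem of \cite{ZZ} is necessary, however small $K$ is. Theorems \ref{thA} and \ref{thB} contain the theorems of \cite{ZZ} on tangent cones, singular sets and volume continuity in the noncollapsed Bakry-\'Emery case. That paper also treats vector fields which are not gradients, and we do not do so here.

We now outline the proof. We start from a known inequality for the volume element, due to Yang \cite{Y} in the form given in \cite[Section 2]{MW}, and read it as the monotonicity of a quantity $\Theta$ whose weight depends on the base point. The main task is to understand what happens when $\Theta$ is almost constant. At first this controls only the radial derivative of $f$. In Section 2 we show that $|\nabla f|$ is nevertheless bounded in measure, although no gradient bound was assumed. In Section 4 this allows us to find a function $u$ with $\Hess u$ close to $g$. The identity
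\[
df=\operatorname{div}_f(\Hess u-g)-d\Delta_fu-\Ric_f(\nabla u,\cdot)
\]
then shows that all derivatives of $f$ are weakly small, and the dimension term in the Bochner inequality appears in the limit. The cone structure follows from the theorem of De Philippis and Gigli \cite{DG1}.

By Theorem \ref{thC}(b), a ball which is close to Euclidean may contain very singular smaller balls. So the usual proofs of Theorem \ref{thB} do not apply, and $S(Y)$ can be larger than $S^{n-2}(Y)$. In Section 6 we use a dimension reduction for the set where charts degenerate, and a Baire type argument. The degree argument in Section 5 is adapted from \cite{Co,ChCo2,Ch}, and the counting of scales from \cite{ChNa}. The examples are in the Appendix.

\section{Volume comparison and a monotone quantity}

\subsection{Comparison along geodesics}
Fix $A>0$. For $L\in(0,\infty]$ consider the condition
\begin{equation}\tag{$H_L$}
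\Ric_f\ge-AL^{-2}g,\qquad |f(x)-f(y)|\le A\quad\text{whenever } d(x,y)\le L .
\end{equation}
It implies $(H_{L'})$ for $L'<L$, and it becomes $(H_{L/r})$ when $g$ is replaced by $r^{-2}g$. From now on $\lambda=AL^{-2}$. We write $dm=e^{-f}d\vol$ and $\Delta_f=\Delta-\la\nabla f,\nabla\cdot\ra$.

Fix $x\in M$ and let $r=d(x,\cdot)$. For a unit vector $\theta$ at $x$, let $\gamma(t)=\exp_x(t\theta)$ and let $\tau(\theta)$ be the cut distance. Let $w(t,\theta)$ be the volume element in polar coordinates, set equal to $0$ for $t\ge\tau(\theta)$. For $t<\min(\tau(\theta),L)$ define
\[
\varphi=f(\gamma(t))-f(x)+\frac{\lambda t^2}2,\qquad \bar\varphi=\frac1t\int_0^t\varphi,\qquad \sigma=\varphi-\bar\varphi,
\]
\[
\psi=\Delta r-\frac{n-1}t,\qquad q=\ln\frac{w}{t^{n-1}}-\varphi+2\bar\varphi .
\]
Then $q(0)=0$, $|\varphi|\le2A$, $|\sigma|\le4A$ and $|q-\ln(w/t^{n-1})|\le6A$.

\begin{proposition}\label{ode}
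Assume $(H_L)$. Then $-t^2q'(t)$ is nondecreasing, and
\begin{equation}\label{qpsi}
-t^2q'(t)\ge\frac1{n-1}\int_0^ts^2\psi^2\,ds .
\end{equation}
Moreover,
\begin{equation}\label{ids}
\partial_rf=\psi-q'+\frac{2\sigma}t-\lambda t,\qquad \Big(\frac\sigma t\Big)'=\frac{\psi-q'}t .
\end{equation}
\end{proposition}

\begin{proof}
Since $\bar\varphi'=\sigma/t$, we have $q'=\psi-\varphi'+2\sigma/t$, and \eqref{ids} follows. The Riccati inequality for $\Delta r$ reads
\[
(t^2\psi)'\le-t^2\Big(\frac{\psi^2}{n-1}+\Ric(\gamma',\gamma')\Big).
\]
Using $(t\sigma)'=t\varphi'$ and $\Ric(\gamma',\gamma')+\varphi''\ge0$, we get
\[
(t^2q')'=(t^2\psi)'-t^2\varphi''\le-\frac{t^2\psi^2}{n-1}.
\]
Finally, $t^2q'\to0$ as $t\to0$.
\end{proof}

Put $Q(t,\theta)=e^{q}$ for $t<\tau(\theta)$ and $Q=0$ otherwise. Define
\[
\Theta(x,t)=\int_{S^{n-1}}Q(t,\theta)\,d\theta,\qquad 0<t<L .
\]
Both $Q$ and $\Theta$ are nonincreasing in $t$. We have $0\le\Theta\le|S^{n-1}|$, and $\Theta$ is invariant under scaling. Comparing $Q$ with $w/t^{n-1}$ gives the following known bounds \cite{Y,MW}.

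\begin{corollary}[Volume comparison]\label{volcomp}
Assume $(H_L)$. For $0<s<t\le L$ with $t<\infty$,
\[
w(t,\cdot)\le e^{6A}t^{n-1}Q(t,\cdot),\qquad \frac{w(t,\cdot)}{t^{n-1}}\le e^{12A}\frac{w(s,\cdot)}{s^{n-1}},\qquad
\frac{\vol B(x,t)}{t^n}\le e^{12A}\frac{\vol B(x,s)}{s^n}.
\]
\end{corollary}

\begin{definition}
A sequence $(M_i,g_i,f_i,x_i)$ is \emph{admissible} if it satisfies $(H_{L_i})$ with a fixed $A$ and with $L_i\ge1$, and if $\inf_i\vol B(x_i,1)>0$ and $\sup_i|f_i(x_i)|<\infty$.
\end{definition}

A sequence satisfying \eqref{main} becomes admissible after increasing $A$ and normalizing $f_i(p_i)=0$. Along an admissible sequence, $f_i$ is uniformly bounded on $B(x_i,R)$ for each $R$. Applying Corollary \ref{volcomp} to a chain of balls gives
\begin{equation}\label{ahl}
C_R^{-1}r^n\le\vol B(y,r),\ m_i(B(y,r))\le C_Rr^n,\qquad y\in B(x_i,R),\quad r\le1 .
\end{equation}
We often omit the index $i$. We say that $h_i\to0$ \emph{in measure} if $\vol(\{|h_i|>\e\}\cap B(x_i,R))\to0$ for all $\e$ and $R$.

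\begin{lemma}[Gradient bound in measure]\label{tight}
For an admissible sequence and any $R$,
\[
\lim_{\Lambda\to\infty}\sup_i\vol\{y\in B(x_i,R):|\nabla f_i|(y)>\Lambda\}=0 .
\]
\end{lemma}

\begin{proof}
We use $(H_1)$. Choose $v_0,r_0>0$ such that $\vol B(y,1)\ge v_0$ and $\vol B(y,r_0)\le v_0/4$ for all $y\in B(x_i,R)$. We claim that for large $\Lambda$ and every point $z$,
\begin{equation}\label{radial}
\vol\{y:\ r_0\le d(z,y)\le1,\ |\la\nabla f,\nabla d(z,\cdot)\ra|(y)>\Lambda\}\le C/\Lambda .
\end{equation}
Consider a minimal geodesic from $z$. By \eqref{ids}, at each point of this set either $|q'|>\Lambda/3$ or $|\psi|>\Lambda/3$. Since $q$ is nonincreasing, $\int|q'|e^q\,dt\le1$. So the set $\{|q'|>\Lambda/3\}$ has $Q\,dt$-measure at most $3/\Lambda$.

Let $J=\{t\in[r_0,1]:t<\tau,\ |q'(t)|\le\Lambda/3\}$. Applying \eqref{qpsi} at points of $J$ which tend to $\sup J$, we get $\int_J\psi^2\le C\Lambda$. Hence $\{t\in J:|\psi|>\Lambda/3\}$ has length at most $C/\Lambda$. Since $w\le CQ\le C$, integration in $\theta$ proves \eqref{radial}.

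Now let $y\in B(x_i,R)$ satisfy $|\nabla f|(y)>\Lambda^2$. The unit vectors $\theta$ at $y$ with $|\la\nabla f,\theta\ra|\le\Lambda$ have measure at most $C/\Lambda$. The geodesics of length $1$ in these directions therefore fill a volume at most $C/\Lambda\le v_0/4$. So the points $z\in B(x_i,R+1)$ for which $y$ lies in the set in \eqref{radial} have volume at least $v_0/2$. By Fubini's theorem, the set of such $y$ has volume at most $C/\Lambda$.
\end{proof}

\subsection{Pinching}
We call an admissible sequence \emph{pinched} if $L_i\to\infty$ and
\[
\Theta_i(x_i,a)-\Theta_i(x_i,b)\to0\qquad\text{for all }0<a<b<\infty .
\]

\begin{proposition}\label{pinch}
For a pinched sequence, with $r=d(x_i,\cdot)$, the following hold.

(a) $\partial_rf_i\to0$ in measure.

(b) After passing to a subsequence, there is $c>0$ such that $m_i(B(x_i,t))\to ct^n$ for all $t>0$.

(c) For every $R$, the total variation of the measure $\Delta_f(r^2/2)-n\,m_i$ on $B(x_i,R)$ tends to $0$.
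\end{proposition}

\begin{proof}
Fix $0<a<R<T$. Let $\delta_i=\Theta_i(x_i,a)-\Theta_i(x_i,2T)$ and $\e_i=\sqrt{\delta_i}+1/i$, and set
\[
\Gamma_i=\{\theta:\ Q(2T,\theta)\ge e^{-\e_i}Q(a,\theta)>0\}.
\]
Then
\begin{equation}\label{badrays}
\int_{S^{n-1}\setminus\Gamma_i}Q(t,\theta)\,d\theta\le\frac{\delta_i}{1-e^{-\e_i}}\to0\qquad\text{for }a\le t\le R .
\end{equation}
For $\theta\in\Gamma_i$ we have $q(T)-q(2T)\le\e_i$. Since $-t^2q'$ is nondecreasing, it follows that $-t^2q'(t)\le2T\e_i$ for $t\le T$. Thus $q'\to0$ uniformly on $[a,T]$, and $\psi\to0$ in $L^2([a,T])$ by \eqref{qpsi}. Integrating the second identity in \eqref{ids} from $t$ to $T$ gives
\[
|\sigma(t)|/t\le4A/T+o(1)\qquad\text{on }[a,T].
\]
These estimates are uniform in $\theta\in\Gamma_i$. Let $i\to\infty$, and then $T\to\infty$ and $a\to0$. We conclude that $q'$, $\psi$ and $\sigma$, regarded as functions on $M_i$, tend to $0$ in measure. Now (a) follows from \eqref{ids}.

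For $\theta\in\Gamma_i$ and $t\in[a,R]$,
\[
\Big|\partial_t\ln\frac{e^{-f}w}{t^{n-1}}\Big|=\Big|q'-\frac{2\sigma}t+\lambda_it\Big|\le\frac{8A}T+o(1).
\]
Together with \eqref{badrays}, this shows that the oscillation on $[a,R]$ of the uniformly bounded function $t^{1-n}\int e^{-f}w\,d\theta$ tends to $0$. This proves (b), with $c>0$ by \eqref{ahl}.

Away from the cut locus,
\[
\Delta_f(r^2/2)=n+tq'-2\sigma+\lambda_it^2\le n+e_i,\qquad e_i:=2|\sigma|+\lambda_it^2 .
\]
Here $0\le e_i\le9A$ and $e_i\to0$ in measure. The singular part of $\Delta r$ is nonpositive, so $\nu_i=(n+e_i)m_i-\Delta_f(r^2/2)$ is a nonnegative measure. Let $\eta\ge0$ be smooth and compactly supported, with $\eta=1$ on $[0,R]$. By (b),
\[
\int\eta(r)\,d\nu_i=\int\big[(n+e_i)\eta(r)+r\eta'(r)\big]dm_i\to cn\int_0^\infty(t^n\eta)'\,dt=0 .
\]
This proves (c).
\end{proof}

\section{Limit spaces, resolvents and cut-off functions}

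By \eqref{ahl}, every admissible sequence has a subsequence for which $(M_i,d_i,m_i,x_i)$ converges in the pointed measured Gromov-Hausdorff sense. We call the limit $(Y,d,m,o)$ a \emph{limit space}. It is proper and geodesic and satisfies \eqref{ahl}. Hence $m$ is locally comparable to $\HH^n$, and spheres have measure zero. Write
\[
Y_{y,r}=(Y,d/r,r^{-n}m,y).
\]
Tangent cones are the limits of $Y_{y,r_j}$ with $r_j\to0$. By a diagonal argument, they are limits of admissible sequences with $L_i\to\infty$.

We collect the results from the theory of $\RCD$ spaces that will be used. Denote by $\Delta_m$ the Laplacian of $(Y,d,m)$, which is $\Delta_f$ on a manifold. Let $R_\kappa=\kappa(\kappa-\Delta_m)^{-1}$ for $\kappa>0$.

\smallskip
\noindent{\bf (F1)} A limit space is $\RCD(-A,\infty)$, and it is $\RCD(0,\infty)$ if $L_i\to\infty$ \cite{AGS,GMS}. It satisfies $\int_{B(y,r)}|h-h_{B(y,r)}|\,dm\le Cr\int_{B(y,2r)}|\nabla h|\,dm$ for $r\le1$, where $h_B$ is the average of $h$ over $B$ and $C=C(A)$ \cite{R}.

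\smallskip
\noindent{\bf (F2)} Let $w$ be Lipschitz with compact support and let $v=R_\kappa w$. The Bakry-\'Emery estimates for the heat flow give
\[
|v|\le\|w\|_\infty,\qquad \Lip v\le C(A,\kappa)\|w\|_\infty,\qquad \Lip v\le2\Lip w\ \text{ if }\kappa\ge2A .
\]
Also $\Delta_mv=\kappa(v-w)$ is bounded and Lipschitz. The function $|\nabla v|^2$ lies in $H^{1,2}$, with norm bounded in terms of $A$, $\kappa$, $\|w\|_\infty$ and $\|w\|_2$ \cite{S}. On a manifold, $v\in C^2\cap W^{3,2}_{loc}$, and the Bochner formula gives
\begin{equation}\label{hess}
\int\big(|\Hess v|^2+T(\nabla v,\nabla v)\big)dm\le\int\big((\Delta_fv)^2+\lambda|\nabla v|^2\big)dm,\qquad T:=\Ric_f+\lambda g\ge0 .
\end{equation}

\noindent{\bf (F3)} Let $\RCD(-A,\infty)$ spaces $Y_j$ converge to a limit space $Y$. Suppose that $w_j\to w$ and $w_j'\to w'$ uniformly, with uniformly bounded Lipschitz constants and supports. Then $R_\kappa w_j\to R_\kappa w$ locally uniformly and strongly in $H^{1,2}$. Moreover $\la\nabla R_\kappa w_j,\nabla R_{\kappa'}w_j'\ra\to\la\nabla R_\kappa w,\nabla R_{\kappa'}w'\ra$ strongly in $L^1$. See \cite{GMS} and \cite[Section 5]{AH}. Every compactly supported Lipschitz $w$ has such approximations $w_j$, by McShane extension.

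\smallskip
\noindent{\bf (F4)} An $\RCD(0,\infty)$ space is $\RCD(0,n)$ if
\begin{equation}\label{BE}
\mathcal B(\chi,v):=\int\Big(\frac12|\nabla v|^2\Delta_m\chi-\chi\la\nabla v,\nabla\Delta_mv\ra\Big)dm\ge\frac1n\int\chi(\Delta_mv)^2dm
\end{equation}
for all $v,\chi\in D(\Delta_m)$ with $\Delta_mv\in H^{1,2}$, $\chi\ge0$ and $\chi,\Delta_m\chi\in L^\infty$ \cite{EKS,AMS}.

It suffices to check \eqref{BE} for $v=R_1w$ and $\chi=R_\kappa w'$, with $w,w'$ Lipschitz and compactly supported and $w'\ge0$. Indeed, approximate $v-\Delta_mv$ by such $w$ in $H^{1,2}$. Then approximate $\chi$ by such $w'$ boundedly and in $L^2$, and finally let $\kappa\to\infty$.

\smallskip
\noindent{\bf (F5)} Let $\CC$ be the class of spaces $(Z,d,c\HH^n,o)$, $c>0$, which are $\RCD(0,n)$ and are metric cones with vertex $o$. Suppose that a limit space is $\RCD(0,n)$ and that $m(B(o,r))/r^n$ is constant. Then it belongs to $\CC$. Indeed, it is a metric cone by \cite[Theorem 1.1]{DG1}, where the one dimensional alternatives are excluded by \eqref{ahl}. Since $m\ll\HH^n$, we have $m=c\HH^n$ by \cite{BGHZ}. In particular, a limit space which is a limit of members of $\CC$ belongs to $\CC$.

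\smallskip
\noindent{\bf (F6)} For $Z\in\CC$ one has $\dim S^k(Z)\le k$. A tangent cone of $Z$ which splits off $\R^{n-1}$ is $\R^n$ or a half-space. If one tangent cone at a point of $Z$ is $\R^n$, then all of them are \cite{DG2}.

\begin{lemma}[Cut-off function]\label{cutoff}
For an admissible sequence and $R>0$, there are $C^2$ functions $0\le\chi_i\le1$ which equal $1$ on $B(x_i,R)$, are supported in $B(x_i,2R)$, and satisfy $|\nabla\chi_i|+|\Delta_f\chi_i|\le C$.
\end{lemma}

\begin{proof}
Let $0\le w\le1$ be a $2/R$-Lipschitz function equal to $1$ on $B(x_i,R)$ and to $0$ outside $B(x_i,3R/2)$. Let $h=R_\kappa w$ with $\kappa\ge2A$. Then $\Lip(h-w)\le6/R$, and $\|h-w\|_2^2\le\kappa^{-1}\|\nabla w\|_2^2$ by the spectral theorem. By \eqref{ahl}, $|h-w|\le1/4$ on $B(x_i,2R)$ for a large $\kappa$ independent of $i$. Let $\Psi:\R\to[0,1]$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. Take $\chi_i=\Psi(h)$ on $B(x_i,2R)$ and $\chi_i=0$ elsewhere.
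\end{proof}

\section{Cone rigidity}

\begin{theorem}[Cone rigidity]\label{cone}
Every limit space of a pinched sequence belongs to $\CC$.
\end{theorem}

\begin{proof}
By Proposition \ref{pinch}(b), (F1) and (F5), we only need to prove \eqref{BE}. Fix $R>0$ and write $B_R=B(x_i,R)$. All integrals are taken with respect to $m_i$.

\smallskip
{\it Step 1. We approximate $r^2/2$.} Let $\beta\in C_c^\infty([0,\infty))$ equal $r^2/2$ on $[0,2R]$. Put
\[
b=\beta(r),\qquad k=\beta''(r)+(n-1)\frac{\beta'(r)}r,\qquad u=R_1(b-k).
\]
Then $u$ is uniformly bounded and uniformly Lipschitz, and
\[
(1-\Delta_f)(u-b)=\Delta_fb-k=\frac{\beta'(r)}r\Big(\Delta_f\frac{r^2}2-n\Big).
\]
The right side tends to $0$ in total variation by Proposition \ref{pinch}(c). Testing with $u-b$ gives $\|u-b\|_{H^{1,2}}\to0$. On $B_{2R}$ we have $\Delta_fu-n=u-b$ and $|\nabla b|^2=2b$. Therefore
\begin{equation}\label{uapprox}
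\int_{B_{2R}}\Big(|\Delta_fu-n|^2+|\nabla\Delta_fu|^2+\big||\nabla u|^2-2u\big|\Big)\to0 .
\end{equation}

\smallskip
{\it Step 2. We show that $\Hess u$ is close to $g$.} On $B_{2R}$,
\[
\la\nabla f,\nabla u\ra=r\,\partial_rf+\la\nabla f,\nabla(u-b)\ra .
\]
The first term tends to $0$ in measure by Proposition \ref{pinch}(a). The second does so by Lemma \ref{tight} and Step 1. On the other hand, $\la\nabla f,\nabla u\ra=\Delta u-\Delta_fu$ is bounded in $L^2$ by \eqref{hess}. Hence
\begin{equation}\label{fu}
\int_{B_{2R}}|\la\nabla f,\nabla u\ra|\to0 .
\end{equation}

Let $E=\Hess u-g$. Since $|\Hess u|^2=|E|^2+2\Delta u-n$, the Bochner formula can be written as
\[
\Delta_f\Big(\frac{|\nabla u|^2}2-u\Big)=|E|^2+\Ric_f(\nabla u,\nabla u)+\la\nabla u,\nabla\Delta_fu\ra+(\Delta_fu-n)+2\la\nabla f,\nabla u\ra .
\]
Multiply by the function in Lemma \ref{cutoff} and integrate by parts twice on the left. By \eqref{uapprox}, \eqref{fu} and $\lambda_i\to0$,
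\begin{equation}\label{Esmall}
\int_{B_R}\big(|E|^2+T(\nabla u,\nabla u)\big)\to0 .
\end{equation}

\smallskip
{\it Step 3. We show that $\nabla f$ tends to zero weakly.} Let $\operatorname{div}_f=\operatorname{div}-\iota_{\nabla f}$. The Ricci identity gives $\operatorname{div}_f\Hess u=d\Delta_fu+\Ric_f(\nabla u,\cdot)$. Also $\operatorname{div}_fg=-df$. Thus
\[
df=\operatorname{div}_fE-d\Delta_fu-\Ric_f(\nabla u,\cdot).
\]
Let $v=R_1w_i$ with $w_i$ as in (F3). Let $\eta=\eta_i$ be uniformly bounded, uniformly Lipschitz and supported in $B_R$. Pairing the identity with $\eta\nabla v$, we find
\[
\int\eta\la\nabla f,\nabla v\ra=-\int\la E,d\eta\otimes dv+\eta\Hess v\ra-\int\eta\la\nabla\Delta_fu,\nabla v\ra-\int\eta\Ric_f(\nabla u,\nabla v).
\]
Because $T\ge0$,
\[
|\Ric_f(\nabla u,\nabla v)|\le T(\nabla u,\nabla u)^{1/2}\,T(\nabla v,\nabla v)^{1/2}+\lambda_i|\nabla u||\nabla v| .
\]
So \eqref{hess} for $v$, \eqref{uapprox} and \eqref{Esmall} imply
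\begin{equation}\label{weak}
\int\eta\la\nabla f,\nabla v\ra\to0 .
\end{equation}
This statement does not involve $u$, and it holds for every $R$.

\smallskip
{\it Step 4. We pass to the limit.} Let $w$ and $w'\ge0$ be as in (F4). Choose approximations $w_i$ and $w_i'\ge0$, and put $v_i=R_1w_i$ and $\chi_i=R_\kappa w_i'\ge0$. We have
\[
n|\Hess v_i|^2\ge(\Delta v_i)^2\ge(\Delta_fv_i)^2+2\Delta_fv_i\,\la\nabla f,\nabla v_i\ra .
\]
Hence the Bochner formula gives
\begin{equation}\label{BEi}
\mathcal B(\chi_i,v_i)\ge\frac1n\int\chi_i(\Delta_fv_i)^2+\frac2n\int\chi_i\Delta_fv_i\,\la\nabla f,\nabla v_i\ra-\lambda_i\int\chi_i|\nabla v_i|^2 .
\end{equation}
The functions $\chi_i\Delta_fv_i$ are uniformly bounded and uniformly Lipschitz. They converge strongly in $L^2$, so their $L^2$ norms outside $B_R$ are uniformly small for large $R$. Moreover $\la\nabla f,\nabla v_i\ra=\Delta v_i-\Delta_fv_i$ is bounded in $L^2$. Applying \eqref{weak} to $\chi_i\Delta_fv_i$ times a Lipschitz cut-off, and then letting $R\to\infty$, we see that the middle term in \eqref{BEi} tends to $0$. Finally,
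\[
\mathcal B(\chi_i,v_i)=\int\Big(\frac12|\nabla v_i|^2\Delta_f\chi_i+\Delta_fv_i\,\la\nabla\chi_i,\nabla v_i\ra+\chi_i(\Delta_fv_i)^2\Big),
\]
and every term converges by (F3). This proves \eqref{BE}.
\end{proof}

\section{Segment inequality and splitting maps}

For a map $v=(v^1,\dots,v^n)$, let $G=(\la\nabla v^a,\nabla v^b\ra)$ be its Gram matrix. Denote by $\oint$ the average of a function over a set.

\begin{lemma}\label{isom}
Given $K$ and $\e$, there is $\delta=\delta(n,A,K,\e)>0$ with the following property. Assume $(H_L)$ and $8r\le L$. Let $v:B(y,4r)\to\R^n$ be $C^2$, with $|\nabla v|\le K$ and
\[
\oint_{B(y,4r)}\big(|G-I|+r|\Hess v|\big)\,d\vol\le\delta .
\]
Then $\big||v(a)-v(b)|-d(a,b)\big|\le\e r$ for all $a,b\in\bar B(y,r)$.
\end{lemma}

\begin{proof}
The segment inequality \cite[Theorem 2.11]{ChCo1} uses only the bound on ratios of volume elements in Corollary \ref{volcomp}; see also \cite[Appendix II]{ZZ}. For $B=B(y,2r)$ and $h\ge0$ it states that
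\[
\int_{B\times B}\Big(\int_{\gamma_{a'b'}}h\Big)\,da'\,db'\le C(n,A)\,r\vol(B)\int_{B(y,4r)}h\,d\vol ,
\]
where $\gamma_{a'b'}$ is the minimal geodesic from $a'$ to $b'$.

Take $h=|G-I|+r|\Hess v|$. We may assume $\e<1$, and we put $\e'=\e/(10K+10)$. There are $a',b'$ within $\e'r$ of $a,b$ whose geodesic $\gamma$ satisfies $\int_\gamma h\le C\delta r$, with $C=C(n,A,\e')$. If $d(a',b')\le\e'r$, the conclusion is clear. Otherwise $|G-I|\le C\delta$ at some point of $\gamma$. Since $dv$ is a square matrix, $|(v\circ\gamma)'|=1+O(\delta)$ at that point. Also $(v\circ\gamma)'$ varies by at most $C\delta$ along $\gamma$. Hence $|v(a')-v(b')|=(1+O(\delta))d(a',b')$, and the lemma follows.
\end{proof}

\begin{definition}
Consider an admissible sequence with $L_i\to\infty$. We say that $C^2$ maps $v_i:B(x_i,R)\to\R^n$ are \emph{splitting} if $|\nabla v_i|\le K$ for some $K$, $v_i(x_i)\to0$, $\Delta_fv_i\to0$ uniformly, and $\int_{B(x_i,R)}|G_i-I|\to0$.
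\end{definition}

The \emph{distortion} of a map $\Phi$ is $\sup_{a,b}\big||\Phi(a)-\Phi(b)|-d(a,b)\big|$. We write $B^n(r)$ for the ball of radius $r$ about $0$ in $\R^n$, and $\omega_n$ for the volume of $B^n(1)$.

\begin{proposition}\label{split}
Let $v_i$ be splitting on $B(x_i,32)$.

(a) The distortion of $v_i$ on $\bar B(x_i,4)$ tends to $0$.

(b) Let $R\ge2$. Let $\Phi_i:\bar B(x_i,R)\to\R^n$ be continuous, equal to $v_i$ on $\bar B(x_i,2)$, and with distortion tending to $0$. Then for each $0<r<R$, the image of $\Phi_i$ contains $B^n(r)$ for large $i$.

(c) $v_i$ is a Gromov-Hausdorff approximation from $B(x_i,1)$ to $B^n(1)$ with error tending to $0$, and $\vol B(x_i,1)\to\omega_n$.
\end{proposition}

\begin{proof}
Let $\chi$ be given by Lemma \ref{cutoff} with $R=16$. For each component $v$ of $v_i$, the Bochner formula yields
\[
\int\chi|\Hess v|^2dm\le\int\Big(\frac12(|\nabla v|^2-1)\Delta_f\chi+\Delta_fv\,\la\nabla\chi,\nabla v\ra+\chi(\Delta_fv)^2+\lambda_i\chi|\nabla v|^2\Big)dm\to0 .
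\]
So (a) follows from Lemma \ref{isom}.

Let $\delta<1/2$ be as in that lemma for $\e=1/2$. Let $\Omega_i$ be the set of $y\in B(x_i,1)$ such that the average of $|G_i-I|+3|\Hess v_i|$ over $B(y,t)$ is at most $\delta$ for all $t\le12$. By the maximal inequality, $\vol(B(x_i,1)\setminus\Omega_i)\to0$. At $y\in\Omega_i$ the differential $dv_i$ is invertible. Applying Lemma \ref{isom} with $r=d(y,y')$ gives
\begin{equation}\label{inj}
|v_i(y')-v_i(y)|\ge\tfrac12d(y,y')\qquad\text{for }y\in\Omega_i,\ y'\in\bar B(x_i,2).
\end{equation}

For large $i$, the map $\Phi_i$ sends $\partial B(x_i,R)$ outside $B^n(r)$. Its degree modulo $2$ is therefore constant on $B^n(r)$. Choose $y_i\in\Omega_i$ with $d(y_i,x_i)\to0$. By \eqref{inj} and the distortion bound, $y_i$ is the only preimage of $\Phi_i(y_i)$, and $\Phi_i$ is a local diffeomorphism there. So the degree is $1$, which proves (b).

By (a), and by (b) with $\Phi_i=v_i$, we have
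\[
B^n(1-o(1))\subset v_i(B(x_i,1))\subset B^n(1+o(1)).
\]
The Jacobian $\sqrt{\det G_i}$ tends to $1$ in $L^1$. The area formula and the first inclusion give $\liminf\vol B(x_i,1)\ge\omega_n$. Since $v_i$ is injective on $\Omega_i$, the second inclusion gives $\limsup\vol\Omega_i\le\omega_n$. This proves (c).
\end{proof}

\begin{corollary}\label{nobdry}
If $Z\in\CC$ is the limit of an admissible sequence with $L_i\to\infty$, then $\dim S(Z)\le n-2$.
\end{corollary}

\begin{proof}
By (F6), it suffices to show that a half-space with measure $c\HH^n$ is not the limit of such a sequence. Suppose that it is. After moving the base points, we may identify it with $\{\xi\in\R^n:\xi_n\ge-100\}$, with $x_i\to0$.

Let $v$ be a smooth map with compact support in the open half-space which equals the identity on $B^n(40)$. Approximate $w=v-\Delta v$ by $w_i$, and put $v_i=R_1w_i$. By (F3), the $v_i$ converge to $v$ and are splitting on $B(x_i,32)$. Choose continuous maps on $\bar B(x_i,200)$ which converge uniformly to the inclusion of the half-space in $\R^n$. Interpolate them with $v_i$ on $B(x_i,3)\setminus B(x_i,2)$ to get maps $\Phi_i$ as in Proposition \ref{split}(b). Their images contain $B^n(150)$ and lie in $\{\xi_n\ge-100-o(1)\}$. This is a contradiction.
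\end{proof}

\section{Main theorems: metric cones, size of the singular set, volume convergence}

In this section $(Y,d,m,p)$ is the limit space of an admissible sequence. After passing to a subsequence, we may assume that the Riemannian volumes converge to a measure $\mu$. It is locally comparable to $m$.

\subsection{Tangent cones}
Fix a distance $\mathbf d$ which induces pointed measured Gromov-Hausdorff convergence of proper geodesic spaces. For $y\in Y$ let
\[
N_\e(y)=\{k\in\mathbb N:\ \mathbf d(Y_{y,2^{-k}},\CC)>\e\}.
\]

\begin{theorem}[Number of non-conical scales]\label{count}
For all $\e,R>0$ there is $N<\infty$ such that $\#N_\e(y)\le N$ for all $y\in B(p,R)$.
\end{theorem}

\begin{proof}
First consider one of the manifolds $M=M_i$, using $(H_1)$, and let $y\in B(p_i,R+1)$. There is an integer $l$, independent of $i$ and $y$, such that
\[
k>l\quad\text{and}\quad\Theta(y,2^{-k-l})-\Theta(y,2^{-k+l})\le1/l\qquad\Longrightarrow\qquad \mathbf d(M_{y,2^{-k}},\CC)\le\e .
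\]
Otherwise the rescaled counterexamples, for $l\to\infty$, would form a pinched sequence contradicting Theorem \ref{cone}. The differences of $\Theta$ above are nonnegative, and their sum over $k>l$ is at most $2l|S^{n-1}|$. So at most $N=l+1+2l^2|S^{n-1}|$ values of $k$ are exceptional. For each fixed $k$ the strict inequality defining $N_\e$ is an open condition, so the bound passes to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Theorem \ref{count} gives $\mathbf d(Y_{y,2^{-k}},\CC)\to0$ as $k\to\infty$. Since $\CC$ is invariant under scaling, (F5) shows that every tangent cone lies in $\CC$.

If $\Ric_f\ge0$ and $f$ is bounded, then $(H_\infty)$ holds and $\Theta(p,t)$ has a limit as $t\to\infty$. When the volume growth is Euclidean, every blow-down sequence is therefore pinched, and Theorem \ref{cone} applies.
\end{proof}

\subsection{The singular set and volume convergence}
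In each limit space fix a countable dense set $P$. Let $\mathcal W$ consist of the polynomials with rational coefficients and no constant term in the functions $(a-d(z,\cdot))_+$, where $a\in\mathbb Q_+$ and $z\in P$. By the Stone-Weierstrass theorem, $\mathcal W$ is uniformly dense in $C_0(Y)$. A \emph{test map} is a map
\[
v=(R_\kappa w^1,\dots,R_\kappa w^n),\qquad\kappa\in\mathbb Q_+,\quad w^a\in\mathcal W .
\]
There are countably many test maps.

\begin{definition}
A point $y\in Y$ is a \emph{chart point} if, for some test map, $y$ is a Lebesgue point of the Gram matrix $G$ and its Lebesgue value $G(y)$ is positive definite. The set of all other points is denoted by $D(Y)$.
\end{definition}

The set $D(Y)$ does not change when the distance is multiplied by a power of $2$. Also $D(\R^n)=\emptyset$ for the measure $c\HH^n$. Indeed, on $\R^n$ the operator $R_1$ is continuous from $C_0$ to $C^1$, so test maps approximate any compactly supported smooth map in $C^1$.

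\begin{lemma}\label{chart}
Let $y$ be a chart point for $v$. Then $y\notin S(Y)$, and
\[
\lim_{r\to0}\frac{\mu(B(y,r))}{\omega_nr^n}=1,\qquad \liminf_{y'\to y}\frac{|v(y')-v(y)|}{d(y',y)}>0 .
\]
\end{lemma}

\begin{proof}
After composing $v$ with a linear map, we may assume $G(y)=I$. Let $v_i$ be the approximations of $v$ on $M_i$ given by (F3), and let $y_i\to y$. Let $r_j\to0$ be a sequence along which $Y_{y,r_j}$ converges. Choose $i=i(j)$ increasing fast enough that the following hold.
\begin{itemize}
\item The manifolds $(M_i,r_j^{-2}g_i,y_i)$ have the same limit as $Y_{y,r_j}$.
\item $\vol B(y_i,r_j)=\mu(B(y,r_j))+o(r_j^n)$.
\item On $B(y_i,1)$, the Gromov-Hausdorff error and the difference between $v_i$ and $v$ are $o(r_j)$.
\item The average of $|G_i-I|$ over $B(y_i,kr_j)$ tends to $0$ for every $k\in\mathbb N$.
\end{itemize}
The last condition can be met by (F3), because $y$ is a Lebesgue point.

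In the rescaled metrics the maps $(v_i-v_i(y_i))/r_j$ have weighted Laplacian $O(r_j)$, so they are splitting on every ball. Proposition \ref{split} applies at every fixed scale. It shows that the limit of these maps is an isometry from the tangent cone onto $\R^n$, and that $\mu(B(y,r_j))/r_j^n\to\omega_n$. Since the sequence $r_j$ was arbitrary, all three assertions follow.
\end{proof}

Let $\HH^s_\infty$ denote the Hausdorff content. We use the following density theorem \cite[2.10.19]{F}. For any subset $D$ of a separable metric space,
\begin{equation}\label{density}
\limsup_{r\to0}r^{-s}\HH^s_\infty(D\cap B(y,r))>0\qquad\text{for $\HH^s$-almost every }y\in D .
\end{equation}
The limit superior stays positive when $r$ is restricted to powers of $2$.

\begin{lemma}\label{transfer}
Let $n-2<s<n$, and suppose that $Y_j=Y_{y,2^{-k_j}}$ converges to a tangent cone $(Z,o)$. If $\HH^s(D(Z))=0$, then $\HH^s_\infty(D(Y_j)\cap B(y,1))\to0$, where the ball and the content are taken in $Y_j$.
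\end{lemma}

\begin{proof}
Fix $\e>0$ and put $a=s+2-n>0$. Enumerate the test maps of $Z$ as $v^1,v^2,\dots$, with Gram matrices $G^1,G^2,\dots$. Approximate the points of $Z$ occurring in the definition of $v^k$ by points of the dense set of $Y_j$. This gives test maps $v_j^k$ on $Y_j$ which converge to $v^k$ as in (F3). By (F2), their Gram matrices satisfy $\int|\nabla G^k_j|^2dm\le e_k$ for some $e_k>0$ independent of $j$.

Put $\Lambda_k=2^ke_k/\e$. Let $E_j$ be the set of $y'\in B(y,1)\subset Y_j$ such that
\[
\int_{B(y',t)}|\nabla G_j^k|^2dm>\Lambda_kt^s\qquad\text{for some $k$ and some }t\le1 .
\]
The Vitali covering lemma gives $\HH^s_\infty(E_j)\le C\sum_ke_k/\Lambda_k=C\e$.

If $y'\in B(y,1)\setminus E_j$, then (F1) and \eqref{ahl} show that the mean oscillation of $G^k_j$ on $B(y',t)$ is at most $C(\Lambda_kt^a)^{1/2}$ for $t\le1/2$. Summing over dyadic radii, we see that $y'$ is a Lebesgue point of $G_j^k$, and that
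\begin{equation}\label{tele}
\Big|G_j^k(y')-\oint_{B(y',t)}G_j^k\,dm\Big|\le C_1(\Lambda_kt^a)^{1/2},\qquad t\le1/2 .
\end{equation}
Here $C_1$ is independent of $j$ and $k$.

Let $U$ be the set of $z\in Z$ for which there are $k$ and $t\le1/2$ such that the least eigenvalue of $\oint_{B(z,t)}G^k\,dm$ exceeds $C_1(\Lambda_kt^a)^{1/2}$. This set is open. It contains every chart point of $Z$, because $t^a\to0$ as $t\to0$. Thus $\bar B(o,1)\setminus U$ is compact and $\HH^s$-null. Cover it by finitely many open balls $B(z_l,r_l)$ with $\sum r_l^s<\e$, and choose $z_{l,j}\in Y_j$ converging to $z_l$.

We claim that for large $j$,
\[
D(Y_j)\cap B(y,1)\subset E_j\cup\bigcup_lB(z_{l,j},r_l).
\]
If not, there are points $y_j$ in the left side but not in the right side, and a subsequence of them converges to some $z\in U$. Take the corresponding $k$ and $t$. By (F3), the averages of $G_j^k$ over $B(y_j,t)$ converge to the average of $G^k$ over $B(z,t)$. So \eqref{tele} shows that $G_j^k(y_j)$ is positive definite for large $j$. This contradicts $y_j\in D(Y_j)$ and proves the claim. Hence $\limsup_j\HH^s_\infty(D(Y_j)\cap B(y,1))\le C\e$.
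\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(a)]
Suppose that $\HH^s(D(Y))>0$ for some $s\in(n-2,n)$. By \eqref{density} and Lemma \ref{transfer}, at $\HH^s$-almost every point of $D(Y)$ there is a tangent cone $Z$ with $\HH^s(D(Z))>0$. Fix such a $Z$. It belongs to $\CC$, and $\HH^s(S(Z))=0$ by Corollary \ref{nobdry}. Since $Z$ is itself a limit space, we may repeat the argument at a point of $D(Z)\setminus S(Z)$. This gives $\HH^s(D(\R^n))>0$, which is false. Hence
\begin{equation}\label{dimD}
\dim D(Y)\le n-2 .
\end{equation}
By Lemma \ref{chart}, $S(Y)\subset D(Y)$, so $\dim S(Y)\le n-2$.

For the strata we argue as in \cite{ChCo2}. Let $F_l$ be the closed set of $y$ such that, for all $r\le1/l$, the pointed Gromov-Hausdorff distance from $(Y,d/r,y)$ to the spaces which split off $\R^{k+1}$ is at least $1/l$. Then $S^k(Y)=\bigcup_lF_l$. Suppose that $\HH^s(F_l)>0$ with $s>k$, and blow up at a point given by \eqref{density}. Along a subsequence, the intersections of $F_l$ with the closed unit balls converge to a compact subset $F$ of a tangent cone $Z$. The content is upper semicontinuous under Hausdorff convergence of compact sets, so $\HH^s_\infty(F)>0$. The defining inequality holds at all scales at the points of $F$, so $F\subset S^k(Z)$. This contradicts (F6).
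\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(b)]
By \eqref{dimD}, $\HH^n$-almost every point is a chart point. By Lemma \ref{chart}, the chart points are covered by the countably many sets
\[
\{y:\ |v(y')-v(y)|\ge d(y,y')/l\ \text{ for all }y'\in B(y,1/l)\},
\]
where $v$ is a test map and $l\in\mathbb N$. The map $v$ is bi-Lipschitz on each subset of such a set of diameter less than $1/l$. So $Y$ is $n$-rectifiable.

By Kirchheim's theorem \cite{K}, $\HH^n(B(y,r))/\omega_nr^n\to1$ at almost every $y$. By Lemma \ref{chart}, the same is true for $\mu$. The two measures are locally comparable and locally doubling, so the Lebesgue differentiation theorem gives $\mu=\HH^n$. As this limit is independent of the subsequence, the whole sequence of volume measures converges. Spheres are null sets, so the volumes of balls converge.
\end{proof}

\subsection{Manifold points}
We use the Reifenberg theorem of Cheeger and Colding \cite[Appendix 1]{ChCo2}. There is $\delta(n)>0$ with the following property. Suppose that every ball $B(y',r)$, with $y'$ close to $y$ and $r$ small, is within Gromov-Hausdorff distance $\delta(n)r$ of $B^n(r)$. Then $y$ has a neighborhood homeomorphic to an open subset of $\R^n$.

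\begin{proof}[Proof of Theorem \ref{thB}(c)]
The set of manifold points is open. Suppose that a bounded nonempty open set $U$ contains no manifold point. For each $j$, Theorem \ref{count} allows us to choose $y_j\in U$ which maximizes $\#N_{1/j}$ on $U$. For $y'$ near $y_j$ we have $N_{1/j}(y')\supset N_{1/j}(y_j)$, and hence equality by maximality. So there are a neighborhood $U_j$ of $y_j$ and an integer $k_j$ such that
\begin{equation}\label{allcone}
\mathbf d(Y_{y',2^{-k}},\CC)\le1/j\qquad\text{for all }y'\in U_j\text{ and }k\ge k_j .
\end{equation}

Since $y_j$ is not a manifold point, there is a ball $B(y_j',r_j)$ which is not $\delta(n)r_j$-close to $B^n(r_j)$, with $r_j\le\min(2^{-k_j},1/j)$ and $B(y_j',jr_j)\subset U_j$. Rescale at $y_j'$ by the power of $2$ nearest to $r_j$, and let $Z$ be a subsequential limit. By \eqref{allcone} and (F5), $(Z,z)\in\CC$ for \emph{every} $z\in Z$. By Corollary \ref{nobdry} we can choose $z\notin S(Z)$. A cone is isometric to its tangent cone at the vertex, so $Z=\R^n$. This contradicts the choice of the balls $B(y_j',r_j)$.
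\end{proof}

\section{Appendix: examples}

Here we prove Theorem \ref{thC}. Let $n\ge3$ and $t=\ln r$, and let primes denote derivatives in $t$. For radial functions $u$ and $f$, the metric
\[
g=dr^2+r^2e^{2u(t)}g_{S^{n-1}}
\]
has diagonal $\Ric_f$. For a unit vector $X$ tangent to the spheres,
\begin{align*}
r^2\Ric_f(\partial_r,\partial_r)&=-(n-1)(u''+u'+u'^2)+f''-f',\\
r^2\Ric_f(X,X)&=-(u''+u'+u'^2)+(n-2)\big(e^{-2u}-(1+u')^2\big)+f'(1+u').
\end{align*}

{\it Step 1. Singular metrics.} Take $u=-e^{-\kappa}$, where $\kappa\ge0$ is smooth and $|\kappa'|,|\kappa''|\le\e$. Assume that $u'\in L^2(0,\infty)$. Set
\begin{equation}\label{exf}
h(t)=-\int_t^\infty e^{t-s}(2u'+u'^2)(s)\,ds,\qquad f=(n-1)\Big(h-u+\int_t^\infty u'^2\,ds\Big).
\end{equation}
Since $h'=h+2u'+u'^2$, we have $f'=(n-1)(h+u')$. It follows that $\Ric_f(\partial_r,\partial_r)=0$.

Because $|u(s)|\le e^{\e|s-t|}|u(t)|$, we also have $|u'|+|u''|+|f'|\le C(n)\e|u|$ for small $\e$. As $e^{-2u}-1\ge2|u|$,
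\[
r^2\Ric_f(X,X)\ge\big(2(n-2)-C(n)\e\big)|u|>0 .
\]
Thus $\Ric_f\ge0$ on $\R^n\setminus\{O\}$, and
\begin{equation}\label{exb}
|\nabla f|\le\frac{C(n)\e}r,\qquad |f|\le C(n)+(n-1)\int_{\ln r}^\infty u'^2\,ds .
\end{equation}
Let $Y$ be the metric completion of this space.

\smallskip
{\it Step 2. Smoothing.} Replace $\kappa$ by $\kappa\circ\tau_i$. Here $\tau_i(t)=t$ for $t\ge-i$, $\tau_i$ is constant for $t\le-i-1$, $0\le\tau_i'\le1$, and $|\tau_i''|\le C$. Define $f$ again by \eqref{exf}. Step 1 still applies, and \eqref{exb} holds with the original $u$ on the right and larger constants. For $r\le e^{-i-1}$ the metric is now $dr^2+\beta^2r^2g_{S^{n-1}}$ with $e^{-1}\le\beta<1$, and $f=c_0+c_1r$.

Choose a smooth concave function $a(s)$ with $a(s)=\sin s$ on some interval $[0,s_1]$, $s_1<1$, and $a(s)=\beta(s+s_0)$ for $s\ge1$. Here $s_0>0$. For small $\delta$ write $r=\delta(s+s_0)$. Replace the region $r\le\delta(1+s_0)$ by the smooth cap
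\[
\delta^2\big(ds^2+a(s)^2g_{S^{n-1}}\big),\qquad0\le s\le1 .
\]
Keep $f=c_0+c_1\delta(s+s_0)$ for $s\ge s_1$, and modify it on $[0,s_1]$ so that it is constant near $s=0$. This can be done with $|\nabla f|=O(1)$ and $|\Hess f|=O(\delta^{-1})$ as $\delta\to0$.

On the cap the tangential Ricci curvature is at least $c\delta^{-2}$. The radial Ricci curvature is nonnegative, and it equals $(n-1)\delta^{-2}$ where $s\le s_1$. Where $s\ge s_1$, the radial component of $\Hess f$ is zero. So $\Ric_f\ge0$ everywhere if $\delta=\delta_i$ is small enough.

We obtain smooth $(g_i,f_i)$ on $\R^n$ which converge to $Y$. The warping function is uniformly comparable to $d(\cdot,O)$, so the metrics are uniformly bi-Lipschitz to the Euclidean one. For small $\delta_i$, the bounds \eqref{exb} remain valid with $r$ replaced by $d(\cdot,O)$.

\smallskip
{\it Step 3. Choice of $\kappa$.} For part (a), fix a nonzero function $0\le\kappa_0\in C_c^\infty(\R)$ with first and second derivatives bounded by $\e$. Put $\kappa(t)=\sum_j\kappa_0(t+t_j)$, where $t_j\to\infty$ rapidly. Each bump adds the same amount to $\int u'^2$. So \eqref{exb} gives the required bounds if $\e$ is small and the $t_j$ are sparse enough. The tangent cone along $r_j=e^{-t_j}$ is the warped product with $u=-e^{-\kappa_0}$. The ratio $\HH^n(B(O,r))/r^n$ is not constant in this space, so it is not a metric cone with vertex $O$.

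For part (b), let $\kappa=\e\,\xi\sin^2\xi$ with $\xi=|t|^{1/8}$ for $t$ near $-\infty$. Let $\kappa'=\e$ for $t$ near $+\infty$, and interpolate slowly in between. Near $-\infty$ we have $\kappa'=O(|t|^{-3/4})$, and near $+\infty$ the function $u$ decays exponentially. Hence $u'\in L^2(\R)$, and the $f_i$ are uniformly bounded.

As $t\to-\infty$, we have $u'\to0$, and the limit points of $u$ fill $[-1,0]$. So the cone over the sphere of radius $\beta$ is a tangent cone at $O$ for every $\beta\in[e^{-1},1]$. As $t\to+\infty$, we have $u\to0$, so the tangent cone at infinity of $g_i$ is $\R^n$. The metric $g_i$ is not flat, since it contains a spherical cap. This completes the proof of Theorem \ref{thC}. \qed

\end{document}
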